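\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\SM}{\mathcal S}
\newcommand{\CO}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\VMOA}{\mathrm{VMOA}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
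\allowdisplaybreaks

\begin{document}

\title[Components of composition operators on BMOA and VMOA]{The connected components of the space of composition operators on BMOA and VMOA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The connected components of the set of composition operators on $\BMOA$ and on $\VMOA$ are determined, with no assumptions on the symbols. They are described by one function-theoretic condition, they are path connected, and they are the same for the operator norm and the essential norm. It follows that two composition operators with compact difference can be joined by a path, and that $C_\phi$ is isolated exactly when $\phi$ is an extreme point of the unit ball of $H^\infty$. Moreover, $C_\phi$ lies in the component of the compact operators exactly when an Aleksandrov--Clark measure of $\phi$ has the form $w\,dm$ with $\log w$ in the $\BMO$-closure of $L^\infty$. This solves, on both spaces, the component and isolation problems that Shapiro and Sundberg posed for the Hardy space. The main tool is a local version of the Helson--Szeg\H{o} theorem.
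\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Denote by $\SM$ the set of analytic self-maps of the open unit disk $\D$. Every $\phi\in\SM$ induces a composition operator $C_\phi\colon f\mapsto f\circ\phi$. Given a Banach space $X$ of analytic functions on $\D$, let $\CO(X)$ be the set of bounded composition operators on $X$, with the metric given by the operator norm. The purpose of this paper is to decide, in terms of $\phi$ and $\psi$, when $C_\phi$ and $C_\psi$ belong to the same connected component of $\CO(\BMOA)$ or of $\CO(\VMOA)$.

The study of $\CO(X)$ began with Berkson's isolation theorem \cite{Berkson}. Shapiro and Sundberg \cite{SS} then asked for a description of the components, the isolated points and the compact differences in $\CO(H^2)$. They suggested that two operators lie in the same component exactly when their difference is compact. Bourdon \cite{Bourdon} and Moorhouse and Toews \cite{MT} found noncompact differences within a component, and Gallardo-Guti\'errez, Gonz\'alez, Nieminen and Saksman \cite{GGNS} found noncompact operators in the component of the compact ones. On $H^\infty$ the questions were answered by MacCluer, Ohno and Zhao \cite{MOZ} and by Hosokawa, Izuchi and Zheng \cite{HIZ}. There, two operators lie in the same component exactly when their symbols are at bounded hyperbolic distance. Partial results for the Bloch space are due to Hosokawa and Ohno \cite{HO}.

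On $\BMOA$ and $\VMOA$ the work has concentrated on compactness. The first criteria were given by Bourdon, Cima and Matheson \cite{BCM} and by Smith \cite{Smith}. Laitila, Nieminen, Saksman and Tylli \cite{LNST} simplified Smith's criterion and showed that weakly compact composition operators are compact. Weighted composition operators were treated by Laitila \cite{Laitila}, by Laitila, Lindstr\"om and Norrbo \cite{LLN} and, on weighted $\BMOA$ spaces, by Norrbo \cite{Norrbo}, whose paper is our starting point. Recently Shi and Zhu \cite{SZ} characterized the compact differences on $\BMOA$ and estimated their essential norms. To our knowledge, neither the components nor the isolated points have been described on either space. Both are described here.

We now fix the notation. Let $m$ be normalized arc length on the unit circle $\T$. For $a\in\D$ put $\sigma_a(z)=(a-z)/(1-\bar az)$ and, for functions $f$ on $\T$,
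\[
E_af:=\int_\T f\circ\sigma_a\,dm,\qquad \gamma(f,a):=\big(E_a\abs{f-E_af}^2\big)^{1/2},\qquad \norm f_*:=\sup_{a\in\D}\gamma(f,a).
\]
Thus $a\mapsto E_af$ is the Poisson integral of $f$. If a function is defined in $\D$ and has boundary values, then $E_a$ acts on the boundary values. The space $\BMO$ consists of the $f\in L^2(\T)$ for which $\norm f_{\BMO}:=\abs{E_0f}+\norm f_*$ is finite, and $\VMO$ is the subspace where $\gamma(f,a)\to0$ as $\abs a\to1$. Their intersections with $H^2$ are $\BMOA$ and $\VMOA$.

From now on $X$ is $\BMOA$ or $\VMOA$. It is well known that $\CO(X)=\{C_\phi:\phi\in\SM\cap X\}$, see \cite{BCM}. For an operator $T$ on $X$, let $\norm T_e$ be its distance to the compact operators. Let $\norm T_u$ be its distance to the unconditionally converging operators, which are the ones that fix no copy of $c_0$. These are seminorms, and $\norm T_u\le\norm T_e\le\norm T$. We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Dependence of the constant on a parameter is shown by a subscript.

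The pseudohyperbolic and hyperbolic distances are $\rho(z,z')=\abs{\sigma_z(z')}$ and $d=\log\frac{1+\rho}{1-\rho}$. For $\phi\in\SM$ put
\[
\phi_a:=\sigma_{\phi(a)}\circ\phi\circ\sigma_a,\qquad \alpha(\phi,a):=\norm{\phi_a}_{H^2}=\big(E_a\,\rho(\phi,\phi(a))^2\big)^{1/2}.
\]
By \cite{LNST}, an operator $C_\phi\in\CO(X)$ is compact if and only if $\alpha(\phi,a)\to0$ as $\abs{\phi(a)}\to1$. The components turn out to be governed by the powers of $\phi_a$. For $\phi,\psi\in\SM$ define $h(a)=h_{\phi,\psi}(a):=d(\phi(a),\psi(a))$ and
\[
\Lambda_n(\phi,\psi):=\limsup_{h(a)\to\infty}\Big(\norm{(\phi_a)^n}_{H^2}^2+\norm{(\psi_a)^n}_{H^2}^2\Big),\qquad n\ge1.
\]
Upper limits of this kind are taken to be $0$ when $h$ is bounded. Finally, put
\[
\lambda(\phi,\psi):=\lim_{n\to\infty}\frac{-\log\Lambda_n(\phi,\psi)}{\log n}\in[0,\infty],\qquad \kappa(\phi,\psi):=\min\Big\{1,\frac1{\lambda(\phi,\psi)}\Big\}.
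\]
The existence of the limit is part of Lemma \ref{lem:exponent}.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $X=\BMOA$ or $X=\VMOA$, and let $\phi,\psi\in\SM\cap X$. The following are equivalent:
\begin{enumerate}
\item\label{m:path} $C_\phi$ and $C_\psi$ are joined by a norm continuous path in $\CO(X)$,
\item\label{m:norm} $C_\phi$ and $C_\psi$ lie in the same component of $\CO(X)$,
\item\label{m:ess} they lie in the same component of $(\CO(X),\norm\cdot_e)$,
\item\label{m:unc} they lie in the same component of $(\CO(X),\norm\cdot_u)$,
\item\label{m:fun} $\lambda(\phi,\psi)=\infty$, that is, for every $N>0$,
\[
\limsup_{\rho(\phi(a),\psi(a))\to1}\Big(\norm{(\phi_a)^n}_{H^2}+\norm{(\psi_a)^n}_{H^2}\Big)=O(n^{-N}),\qquad n\to\infty.
\]
\end{enumerate}
\end{thm}

When two operators lie in different components, $\kappa$ measures the largest jump that is needed to get from one to the other.

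\begin{thm}\label{thm:gap}
For all $\phi,\psi,\chi\in\SM$ we have $\kappa(\phi,\chi)\le\max\{\kappa(\phi,\psi),\kappa(\psi,\chi)\}$. Moreover, for $\phi,\psi\in\SM\cap X$,
\[
\inf\ \max_{1\le j\le k}\norm{T_j-T_{j-1}}\asymp\kappa(\phi,\psi),
\]
where the infimum is over all finite chains $C_\phi=T_0,T_1,\dots,T_k=C_\psi$ in $\CO(X)$. The same holds with $\norm\cdot_e$ or $\norm\cdot_u$ in place of the operator norm.
\end{thm}

Garnett and Jones \cite{GJ} proved that the distance in $\BMO$ from a function to $L^\infty$ is comparable to the reciprocal of its best John--Nirenberg exponent. Theorem \ref{thm:gap} is a nonlinear counterpart. Indeed, $\lambda(\phi,\psi)$ is a John--Nirenberg exponent for the hyperbolic oscillation of $\phi$ and $\psi$, computed where the two maps are far apart.

\begin{cor}\label{cor:difference}
Let $\phi,\psi\in\SM\cap X$. If $C_\phi-C_\psi$ is compact on $X$, then $C_\phi$ and $C_\psi$ are joined by a path in $\CO(X)$. Furthermore, the symbols of the operators in any component of $\CO(X)$ form a convex set.
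\end{cor}

\begin{cor}\label{cor:isolated}
An operator $C_\phi$ is isolated in $\CO(X)$ if and only if
\[
\int_\T\log(1-\abs\phi)\,dm=-\infty,
\]
that is, if and only if $\phi$ is an extreme point of the unit ball of $H^\infty$. In this case $\norm{C_\phi-C_\psi}_u\ge\frac1{12}$ for every other $C_\psi\in\CO(X)$.
\end{cor}

\begin{cor}\label{cor:compact}
The compact composition operators lie in a single component of $\CO(X)$. For $\phi\in\SM\cap X$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $C_\phi$ belongs to this component,
\item $\Re\frac{1+\phi}{1-\phi}$ is the Poisson integral of a function $w$ such that $\log w$ belongs to the closure of $L^\infty$ in $\BMO$,
\item $\sup_{a\in\D}\int_\T(1-\abs{\phi_a}^2)^{-s}\,dm<\infty$ for every $s>0$.
\end{enumerate}
\end{cor}

This component contains noncompact operators, and it is not open (Section \ref{sec:Examples}). In spite of the convexity in Corollary \ref{cor:difference}, line segments do not provide the paths in Theorem \ref{thm:main}. For instance, $t\mapsto C_{t\phi}$ is discontinuous at $t=1$ whenever $C_\phi$ is not compact. Instead, we pass to $\Phi=(1+\phi)/(1-\phi)$ and add a large multiple of an analytic function which, where $h$ is large, has modulus comparable to $\Re\Phi$ and small argument. This moves $\phi$ a bounded hyperbolic distance and makes $\alpha$ small where $h$ is large. The path is obtained by repeating the step infinitely many times. For $\psi=0$ the required function is supplied by the Helson--Szeg\H{o} theorem. In general $\log\Re\Phi$ is controlled only where $h$ is large, and a local version of that theorem is needed.

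Section \ref{sec:Prelim} collects the known results that we use. Section \ref{sec:Lemmas} contains estimates for differences of composition operators and a lemma that is needed only for $\VMOA$. The functions $\lambda$ and $\kappa$ are studied in Section \ref{sec:Lambda}, which yields the necessity of condition \eqref{m:fun}. The local Helson--Szeg\H{o} theorem (Theorem \ref{thm:localHS}) and the construction of paths are in Section \ref{sec:Paths}. Examples are given in Section \ref{sec:Examples}. In Section \ref{sec:Proofs} the proofs of the main results are assembled and two open problems are stated.

\section{Preliminaries}\label{sec:Prelim}

\subsection{Hyperbolic geometry}

We transfer $\rho$ and $d$ to the half-plane $\HH=\{\Re Z>0\}$ by $Z=(1+z)/(1-z)$. The maps $\D\to\HH$ that correspond to $\phi,\psi,\xi\in\SM$ are denoted by $\Phi,\Psi,\Xi$. In $\D$ and in $\HH$, respectively,
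\begin{equation}\label{eq:sinh}
\sinh\frac{d(z,z')}2=\frac{\abs{z-z'}}{\sqrt{(1-\abs z^2)(1-\abs{z'}^2)}},\qquad \sinh\frac{d(Z,Z')}2=\frac{\abs{Z-Z'}}{2\sqrt{\Re Z\,\Re Z'}}.
\end{equation}
The functions $\log(1-\abs z^2)$ and $\log\Re Z$ are $1$-Lipschitz with respect to $d$. Together with \eqref{eq:sinh} and $\rho(Z,Z')=\abs{Z-Z'}/\abs{Z+\overline{Z'}}$, this gives
\begin{equation}\label{eq:euclid}
\abs{z-z'}\le e^{d(z,z')}(1-\abs z^2),\qquad \rho(Z,Z')\le\frac{\abs{Z-Z'}}{\Re Z}\le e^{d(Z,Z')}.
\end{equation}
By \eqref{eq:sinh} and the Cauchy--Schwarz inequality, points of $\HH$ satisfy
\begin{equation}\label{eq:sum}
\rho(Z+W,Z'+W')\le\max\{\rho(Z,Z'),\rho(W,W')\}.
\end{equation}
For points of $\D$ and $0\le t\le1$ write $z_t=(1-t)z_0+tz_1$. Since $1-\abs z^2$ is concave, the same argument and \eqref{eq:euclid} give
\begin{equation}\label{eq:convex}
\rho(z_t,z'_t)\le\max\{\rho(z_0,z_0'),\rho(z_1,z_1')\},\qquad \rho(z_t,z_{t'})\le\abs{t-t'}\,e^{d(z_0,z_1)}.
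\end{equation}

\subsection{Some BMO theory}

For real $v\in L^1(\T)$, let $\tilde v$ denote the harmonic conjugate of its Poisson integral, and also the boundary values of this conjugate. We use the following results. Those without a reference can be found in \cite[Chapters III, IV and VI]{Garnett}.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B:basic} If $f\in\BMOA$, then $\abs{f(z)-f(z')}\le\norm f_*\,d(z,z')$. For $\phi\in\SM$ we have $\gamma(f\circ\phi,a)\lesssim\norm f_*\,\alpha(\phi,a)$, by \cite[Proposition 2.1]{Laitila}.
\item\label{B:JN} (John--Nirenberg; John and Str\"omberg \cite{Stromberg}.) There is an absolute $c>0$ such that $E_a\exp(c\abs{f-E_af}/\norm f_*)\lesssim1$ for nonconstant $f\in\BMO$. Moreover,
\[
\norm f_*\lesssim\sup_{a\in\D}\,\inf_{z\in\C}\big(E_a\abs{f-z}^{1/2}\big)^2.
\]
\item\label{B:Fef} (Fefferman; Sarason \cite{Sarason}.) If $f\in L^\infty$, there is $k\in H^\infty$ with $\norm{f-k}_\infty\lesssim\norm f_*$. A real $f\in\BMO$ can be written as $f_1+\tilde f_2$ with $f_j$ real and $\norm{f_j}_\infty\lesssim\norm f_{\BMO}$, and the $f_j$ can be taken continuous if $f\in\VMO$. Hence $H=\tilde f_2-if_2$ is analytic, $\abs{H(a)-E_af}\lesssim\norm f_{\BMO}$ in $\D$, and $H\in\VMOA$ if $f\in\VMO$.
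\item\label{B:dual} The dual of $\VMO$ is the real-variable Hardy space $H^1\subset L^1$. In particular, a uniformly bounded sequence in $\VMO$ that tends to $0$ a.e.\ is weakly null.
\item\label{B:Kol} (Kolmogorov.) For real $v\in L^1$ and real $c$, we have $\big(E_a\abs{\tilde v-\tilde v(a)}^{1/2}\big)^2\lesssim E_a\abs{v-c}$.
\item\label{B:Wolff} (Wolff \cite{Wolff}.) For every $f\in L^\infty$ there is an outer function $q\in H^\infty\cap\VMOA$ such that $qf\in\VMO$.
\item\label{B:c0} (Le\u{\i}bov, see \cite[Proposition 6]{LNST}.) A normalized sequence in $\VMOA$ that tends to $0$ in $H^2$ has a subsequence equivalent to the unit vector basis of $c_0$.
\end{enumerate}

We also need a quantitative form of the Helson--Szeg\H{o} theorem \cite{HS}. It is known, but the dependence of the constant is essential below. We therefore include a proof, which uses the iteration method of \cite{CJR}.

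\begin{lem}\label{lem:HS}
For every $A\ge1$ there is $A'<\infty$ with the following property. If $w>0$ and $E_aw\cdot E_aw^{-1}\le A$ for all $a\in\D$, then $\log w=f_1+f_2$, where $f_1,f_2$ are real, $\norm{f_1}_\infty\le A'$ and $\norm{f_2}_*\le\pi$.
\end{lem}

\begin{proof}
By \cite{HMW}, conjugation has norm at most $N=N(A)$ on $L^2(w)$ and on $L^2(w^{-1})$. Hence the sublinear operator $Sf=\abs{\tilde f}+w^{-1}\abs{\widetilde{wf}}$ has norm at most $2N$ on $L^2(w)$. The positive function $f=\sum_{k\ge0}(4N)^{-k}S^k1\in L^2(w)$ satisfies $Sf\le4Nf$. The analytic functions $V_1=f+i\tilde f$ and $V_2=wf+i\widetilde{wf}$ have positive real part, and on $\T$ the quotients $\abs{V_1}/f$ and $\abs{V_2}/(wf)$ lie in $[1,1+4N]$. Put $f_2=\log\abs{V_2/V_1}$. Then $\abs{\log w-f_2}\le\log(1+4N)$ and $\gamma(f_2,a)=\gamma(\arg(V_2/V_1),a)\le\pi$.
\end{proof}

\subsection{Brownian motion}

Let $(B_t)$ be planar Brownian motion, with filtration $(\mathcal F_t)$ and exit time $\tau$ from $\D$. We write $\PP_a$ and $\EE_a$ when $B_0=a$. Then $\EE_af(B_\tau)=E_af$. For $f\in H^2$, the process $f(B_{t\wedge\tau})$ is a continuous $L^2$-bounded martingale whose final value is the nontangential boundary value $f(B_\tau)$, see \cite{Durrett}. For $\phi\in\SM$ and $R\ge0$ put
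\[
T_R^\phi:=\inf\{t<\tau: d(\phi(B_t),\phi(B_0))\ge R\},\qquad \inf\emptyset=\infty.
\]
Doob's inequality for the martingale $(\sigma_{\phi(a)}\circ\phi)^n(B_{t\wedge\tau})$ gives the first of the inequalities
\begin{equation}\label{eq:Doob}
r^{2n}\,\PP_a(T^\phi_R<\infty)\le\norm{(\phi_a)^n}_{H^2}^2\le r^{2n}+\PP_a(T_R^\phi<\infty),\qquad r=\tanh\frac R2.
\end{equation}
The second holds because the martingale is bounded by $r^n$ when $T^\phi_R=\infty$.

\begin{lem}\label{lem:steps}
Let $R>0$ and $t_k=T^\phi_{kR}$. Suppose that $\PP_b(T_R^\phi<\infty)\le q$ for all $b$ in a Borel set $\Omega\subset\D$. If $0\le i\le K$ and $J\subset\{i,\dots,K-1\}$, then on $\{t_i<\infty\}$
\[
\PP_a\big(t_K<\infty\text{ and }B_{t_k}\in\Omega\text{ for all }k\in J\bigm|\mathcal F_{t_i}\big)\le q^{\#J}.
\]
Moreover, given $a$ and $M>0$, there is a nonrandom set of at most $1+2M/R$ indices outside of which $t_k<\infty$ implies $d(\phi(B_{t_k}),0)>M$.
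\end{lem}

\begin{proof}
Since $d(\phi(B_{t_k}),\phi(B_{t_{k+1}}))\ge R$, the first claim follows from the strong Markov property at the times $t_k$, $k\in J$. For the second, exclude the $k$ with $\abs{kR-d(\phi(a),0)}\le M$.
\end{proof}

\section{Some lemmas on differences and multipliers}\label{sec:Lemmas}

The first lemma says that two operators are close if, at every point, their symbols are either close to each other or both nearly constant.

\begin{lem}\label{lem:upper}
Let $\phi,\psi\in\SM$ and $\epsilon>0$. Suppose that every $a\in\D$ satisfies
\[
\rho(\phi(a),\psi(a))\le\epsilon\qquad\text{or}\qquad\max\{\alpha(\phi,a),\alpha(\psi,a)\}\le\epsilon.
\]
Then $\norm{C_\phi-C_\psi}\lesssim\epsilon+d(\phi(0),\psi(0))$ on $\BMOA$, and hence on $\VMOA$ if $\phi,\psi\in\VMOA$.
\end{lem}

\begin{proof}
Let $\norm f_*\le1$ and $g=f\circ\phi-f\circ\psi$. By \ref{B:basic}, $\abs g\le h$ and $\gamma(g,a)\lesssim\alpha(\phi,a)+\alpha(\psi,a)\le2$. It remains to show that $\norm g_*\lesssim\epsilon$ when $\epsilon<1/4$. Let $T$ be the first time $t<\tau$ at which $\rho(\phi(B_t),\psi(B_t))\ge2\epsilon$, and let $T=\tau$ if there is none. Martingale increments are orthogonal, so
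\[
\gamma(g,a)^2=\EE_a\abs{g(B_T)-g(a)}^2+\EE_a\big(\gamma(g,B_T)^2\,\one_{T<\tau}\big).
\]
The first term vanishes if $T=0$. Otherwise $\abs{g(B_t)}\lesssim\epsilon$ for $0\le t\le T$. If $T<\tau$, the second alternative holds at $B_T$, so $\gamma(g,B_T)\lesssim\epsilon$.
\end{proof}

\begin{lem}\label{lem:segment}
Let $\phi,\psi\in\SM$ and $\ell^{(t)}=(1-t)\phi+t\psi$ for $0\le t\le1$. Then $\alpha(\ell^{(t)},a)\le\alpha(\phi,a)+\alpha(\psi,a)$, and
\[
\lim_{\delta\to0}\ \sup_{\abs{t-t'}\le\delta}\norm{C_{\ell^{(t)}}-C_{\ell^{(t')}}}\lesssim\limsup_{h(a)\to\infty}\big(\alpha(\phi,a)+\alpha(\psi,a)\big).
\]
In particular, $t\mapsto C_{\ell^{(t)}}$ is continuous if the right side is $0$, as it is when $h$ is bounded.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:convex}. Let $\epsilon$ exceed the upper limit, and choose $M\ge h(0)$ so that $\alpha(\phi,\cdot)+\alpha(\psi,\cdot)\le\epsilon$ on $\{h>M\}$. On $\{h\le M\}$ we have $\rho(\ell^{(t)},\ell^{(t')})\le\abs{t-t'}e^M$ by \eqref{eq:convex}. Now apply Lemma \ref{lem:upper}.
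\end{proof}

The next lemma is a partial converse of Lemma \ref{lem:upper}. An estimate of the same form, obtained with other test functions, is in \cite[Lemma 2.8]{SZ}. The use of \ref{B:c0} follows \cite{LNST,Norrbo}.

\begin{lem}\label{lem:lower}
Let $\phi,\psi\in\SM\cap X$ and $\epsilon>\norm{C_\phi-C_\psi}_u$. There is $M>0$ such that
\[
\rho(\phi(a),\psi(a))\,\alpha(\phi,a)\le2\epsilon\qquad\text{whenever }d(\phi(a),0)>M.
\]
\end{lem}

\begin{proof}
For $b\in\D$ and $j=1,2$, the functions $f_{b,j}=(\sigma_b)^j-b^j$ lie in the unit ball of $\VMOA$, and $\norm{f_{b,j}}_{H^2}^2=1-\abs b^{2j}$. If $S$ is unconditionally converging, then $Sf_{b,j}\to0$ in norm as $\abs b\to1$. Otherwise \ref{B:c0} would give a weakly unconditionally Cauchy series whose image under $S$ diverges. Hence there is $M$ such that $\norm{(C_\phi-C_\psi)f_{b,j}}_*\le\epsilon$ when $d(b,0)>M$.

Take $b=\phi(a)$ and put $x=\phi_a$, $y=\sigma_b\circ\psi\circ\sigma_a$ and $c=y(0)$. Then $\abs c=\rho(\phi(a),\psi(a))$, and evaluating $\gamma(\cdot,a)$ gives $\norm{x^j-y^j+c^j}_{H^2}\le\epsilon$ for $j=1,2$. Since
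\[
2cx=(x-y+c)(x+y+c)-(x^2-y^2+c^2),
\]
we obtain $2\abs c\,\norm x_{H^2}\le3\epsilon+\epsilon$.
\end{proof}

The following multiplier will be used to keep our paths inside $\CO(\VMOA)$.

\begin{lem}\label{lem:multiplier}
Let $\phi\in\SM\cap\VMOA$, $f\in L^\infty$ and $0<\epsilon\le1$. There is a zero-free $\mu\in H^\infty$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\abs\mu\le2$ and $\abs{\arg\mu}\le\epsilon$ in $\D$, and $\abs{\mu(a)}\ge\frac12$ whenever $\alpha(\phi,a)\ge\epsilon$,
\item $\gamma(\mu f,a_n)\to0$ whenever $\abs{a_n}\to1$ and $\sup_n\abs{\phi(a_n)}<1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $q$ from \ref{B:Wolff}, with $\abs q\le1$. Then
\begin{equation}\label{eq:Wolff}
\abs{q(a)}\,\gamma(f,a)\le\gamma(qf,a)+\norm f_\infty\gamma(q,a)\longrightarrow0,\qquad\abs a\to1.
\end{equation}
The functions $g_k=(1-\abs\phi^2)(1-\abs q^2)^k$ belong to the algebra $L^\infty\cap\VMO$ and decrease to $0$ a.e. By \ref{B:dual} they are weakly null in $\VMO$.

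Let $Z=\{a:\alpha(\phi,a)\ge\epsilon\}$. Since $\alpha(\phi,a)\le\gamma(\phi,a)/(1-\abs{\phi(a)})$, for $a\in Z$ we have
\[
E_ag_k\le1-\abs{\phi(a)}^2\le2\gamma(\phi,a)/\epsilon.
\]
The right side tends to $0$ as $\abs a\to1$, and $E_ag_k\to0$ locally uniformly as $k\to\infty$. Thus $\sup_{a\in Z}E_ag_k\to0$. Given $\delta>0$, Mazur's theorem therefore provides finite convex combinations $e_1,e_2,\dots$ of the $g_k$ with $\norm{e_j}_{\BMO}\le2^{-j}\delta$ and $\sup_{a\in Z}E_ae_j\le2^{-j}\delta$.

Put $g=\sum_je_j$, a nonnegative function in $\VMO$. If $\delta$ is small, then $E_ag\le\frac14$ on $Z$, and \ref{B:Fef} gives $H\in\VMOA$ with $\abs{H(a)-E_ag}\le\epsilon/4$ in $\D$. Then $\mu=e^{-H}$ satisfies (i). Also $\mu\in\VMOA$, because $e^{-z}$ is Lipschitz on $\{\Re z\ge-1\}$.

To prove (ii) we may assume that $\phi(a_n)\to c\in\D$ and that $q(a_n)$ converges. Since
\[
\gamma(\mu f,a)\le\abs{\mu(a)}\,\gamma(f,a)+\norm f_\infty\gamma(\mu,a),
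\]
the claim follows from \eqref{eq:Wolff} unless $q(a_n)\to0$. In that case $q\circ\sigma_{a_n}\to0$ and $\phi\circ\sigma_{a_n}\to c$ in $L^2$, so $E_{a_n}e_j\to1-\abs c^2$ for every $j$. Hence $E_{a_n}g\to\infty$ and $\mu(a_n)\to0$, and the claim follows again.
\end{proof}

\section{The functions $\lambda$ and $\kappa$}\label{sec:Lambda}

For $\phi,\psi\in\SM$ put $T_R=\min\{T_R^\phi,T_R^\psi\}$ and
\[
p(a,R):=\PP_a(T_R<\infty),\qquad p(R):=\limsup_{h(a)\to\infty}p(a,R).
\]
We write $p_{\phi,\psi}$ when the pair has to be specified. By the triangle inequality,
\begin{equation}\label{eq:stay}
\abs{h(B_t)-h(B_0)}\le2R\qquad\text{for }t\le T_R,\ t<\tau.
\end{equation}

\subsection{The ultrametric inequality}

\begin{lem}\label{lem:exponent}
The limit defining $\lambda(\phi,\psi)$ exists, and $\lambda(\phi,\psi)=\lim_{R\to\infty}-\frac1R\log p(R)$.
\end{lem}

\begin{proof}
By \eqref{eq:stay} and the strong Markov property,
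\[
p(a,R+S)\le p(a,R)\sup\{p(b,S):h(b)\ge h(a)-2R\}.
\]
Hence $p(R+S)\le p(R)p(S)$. Since $p$ is nonincreasing, $-\frac1R\log p(R)$ has a limit $\lambda'\in[0,\infty]$. Use the first inequality of \eqref{eq:Doob} with $R=\log n$, and the second with $R=c\log n$, where $0<c<1$. For $n\ge2$ this gives
\[
p(\log n)\lesssim\Lambda_n(\phi,\psi)\le2\exp(-2n^{1-c})+2p(c\log n).
\]
So all limit points of $-\log\Lambda_n/\log n$ lie in $[c\lambda',\lambda']$. Let $c\to1$.
\end{proof}

\begin{prop}\label{prop:ultra}
For $\phi,\psi,\chi\in\SM$ we have $\lambda(\phi,\chi)\ge\min\{\lambda(\phi,\psi),\lambda(\psi,\chi)\}$.
\end{prop}

\begin{proof}
Let $s>0$ be smaller than the minimum. By Lemma \ref{lem:exponent} there are $R,M>0$ such that
\[
\PP_b(T_R^\phi<\infty)\le q:=e^{-sR}\qquad\text{for }b\in\Omega:=\{h_{\phi,\psi}\ge M\}.
\]
If $h_{\phi,\chi}(b)$ is large, then so is $h_{\phi,\psi}(b)$ or $h_{\psi,\chi}(b)$. Hence there is $A\ge1$ such that, for all $S>0$,
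\begin{equation}\label{eq:middle}
\limsup_{h_{\phi,\chi}(b)\to\infty}\PP_b(T_S^\psi<\infty)\le\max\{p_{\phi,\psi}(S),p_{\psi,\chi}(S)\}\le Ae^{-sS}.
\end{equation}

Fix $K\ge1$, let $t_k=T^\phi_{kR}$, and consider the event $\mathcal E=\{t_K<\infty,\ t_K\le T^\chi_{KR}\}$. Call an index $k\in\{0,\dots,K-1\}$ \emph{close} if $B_{t_k}\notin\Omega$. By Lemma \ref{lem:steps}, the part of $\mathcal E$ with no close index has probability at most $q^K$. On the part where $i$ is the first and $j$ is the last close index, the following three events occur:
\begin{enumerate}[label=(\Roman*)]
\item $t_i<\infty$, $B_{t_k}\in\Omega$ for $k<i$, and $h_{\phi,\chi}(B_{t_i})\ge h_{\phi,\chi}(a)-2KR$,
\item $t_j<\infty$ and $d(\psi(B_{t_i}),\psi(B_{t_j}))\ge(j-i)R-2M$,
\item $t_K<\infty$ and $B_{t_k}\in\Omega$ for $j<k<K$.
\end{enumerate}
Event (I) belongs to $\mathcal F_{t_i}$ and has probability at most $q^i$. Event (II) belongs to $\mathcal F_{t_j}$. By \eqref{eq:middle}, its conditional probability given $\mathcal F_{t_i}$ is at most $Ae^{2sM}q^{j-i}+o(1)$, uniformly on (I), as $h_{\phi,\chi}(a)\to\infty$. (The bound is trivial if $(j-i)R\le2M$.) The conditional probability of (III) given $\mathcal F_{t_j}$ is at most $q^{K-1-j}$. Summing over $i\le j$, we get
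\[
\limsup_{h_{\phi,\chi}(a)\to\infty}\PP_a(\mathcal E)\le q^K+Ae^{2sM}K^2q^{K-1}.
\]
The same argument applies with $\phi$ and $\chi$ interchanged, and the same $R$ and $M$ can be used for both. Thus $p_{\phi,\chi}(KR)=O(K^2e^{-sKR})$ as $K\to\infty$, and $\lambda(\phi,\chi)\ge s$.
\end{proof}

\begin{prop}\label{prop:lower}
For $\phi,\psi\in\SM\cap X$ we have $\kappa(\phi,\psi)\le12\,\norm{C_\phi-C_\psi}_u$.
\end{prop}

\begin{proof}
It suffices to show that $\lambda(\phi,\psi)\ge1/(12\epsilon)$ whenever $\norm{C_\phi-C_\psi}_u<\epsilon\le\frac1{12}$. Define $R$ by $\tanh(R/2)=6\epsilon$, so that $R\le16\epsilon$. Take $M$ from Lemma \ref{lem:lower}, valid for both orders of the two symbols. On the set
\[
\Omega=\{b:\ d(\phi(b),0)>M,\ \rho(\phi(b),\psi(b))\ge\tfrac23\}
\]
we have $\alpha(\phi,b)\le3\epsilon$, and so $\PP_b(T_R^\phi<\infty)\le\frac14$ by \eqref{eq:Doob}.

Fix $K$ and let $t_k=T^\phi_{kR}$. If $h(a)$ is large and $t_K=T_{KR}<\infty$, then \eqref{eq:stay} shows that $\rho(\phi,\psi)\ge\frac23$ at all the points $B_{t_k}$, $k\le K$. Both parts of Lemma \ref{lem:steps} now give $\PP_a(t_K=T_{KR}<\infty)\le4^{1+2M/R-K}$. The same bound holds for $\psi$. Hence $p(KR)=O(4^{-K})$ and $\lambda(\phi,\psi)\ge(\log4)/R\ge1/(12\epsilon)$.
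\end{proof}

\subsection{Boundary behavior when $\lambda$ is positive}

\begin{lem}\label{lem:boundary}
Suppose that $\phi\ne\psi$ and $\lambda(\phi,\psi)>0$. Then $\abs\phi,\abs\psi<1$ a.e.\ on $\T$, and $\log(1-\abs\phi^2)\in L^1$. The functions $h$ and $u:=\log\Re\Phi$ have integrable boundary values, and $E_au\le u(a)$ in $\D$. Moreover, there is $D=D(\phi,\psi)$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\EE_a\sup_{t<\tau}h(B_t)\le h(a)+D$ for all $a\in\D$,
\item $E_a\abs{h-h(a)}\le D$ for all $a\in\D$,
\item $E_a\abs{u-u(a)}\le D$ if $h(a)\ge1$,
\item $E_a\big(\abs{u-u(a)}\,\one_{\abs{u-u(a)}>R}\big)\le(R+D)\,p(a,R)$ if $R>0$ and $h(a)\ge2R+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $R_0$ and $M$ so that $p(b,R_0)\le\frac12$ when $h(b)\ge M$. By \eqref{eq:stay}, once $h(B_t)$ has reached a level $x\ge M$, it goes on to exceed $x+2R_0$ with probability at most $\frac12$. Hence
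\[
\PP_a\Big(\sup_{t<\tau}h(B_t)>\max\{h(a),M\}+3kR_0\Big)\le2^{-k},\qquad k\ge0,
\]
which proves (a).

The boundary values of $\phi$ and $\psi$ differ a.e., and $h(B_t)$ is almost surely bounded. By \eqref{eq:euclid}, both boundary values therefore lie in $\D$ a.e. So $h$ has boundary values, and they are integrable by (a). Again by \eqref{eq:euclid}, $\log(1-\abs\phi^2)\ge\log\abs{\phi-\psi}-h$ on $\T$, and the right side is integrable. Since $\Re\Phi=(1-\abs\phi^2)/\abs{1-\phi}^2$, also $u\in L^1$. As $\Re\Phi$ is positive and harmonic, $E_ae^{u-u(a)}\le1$, and so
\begin{equation}\label{eq:positive}
E_au\le u(a),\qquad E_a(u-u(a))_+\le1.
\end{equation}
The same statements hold for $u':=\log\Re\Psi$.

By \eqref{eq:sinh},
\begin{equation}\label{eq:identity}
2\log\big(2\sinh(h/2)\big)=2\log\abs{\Phi-\Psi}-u-u'.
\end{equation}
The right side is subharmonic, and $h$ is an increasing convex function of it. So $h$ is subharmonic, and (a) and dominated convergence give $h(a)\le E_ah$. Consequently $E_a\abs{h-h(a)}\le2E_a(h-h(a))_+$, and (b) follows from (a) after enlarging $D$.

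The left side of \eqref{eq:identity} is at most $h$, and it is at least $h-1$ when $h\ge1$. Also $\log\abs{\Phi(a)-\Psi(a)}\le E_a\log\abs{\Phi-\Psi}$, because $\Phi-\Psi\in H^{1/2}$. For $h(a)\ge1$ we obtain
\[
E_a(u+u')\ge2\log\abs{\Phi(a)-\Psi(a)}-E_ah\ge u(a)+u'(a)-1-D.
\]
Together with \eqref{eq:positive} for $u$ and $u'$, this gives (c), again with a larger $D$.

Finally, $\abs{u(B_\tau)-u(a)}>R$ implies $T_R<\infty$. At the point $b=B_{T_R}$ we have $\abs{u(b)-u(a)}\le R$ and $h(b)\ge1$. So (d) follows from (c) and the strong Markov property.
\end{proof}

\section{Paths of composition operators on $\BMOA$ and $\VMOA$}\label{sec:Paths}

\subsection{A local Helson--Szeg\H{o} theorem}

\begin{thm}\label{thm:localHS}
There are absolute constants $s_0,C_0\ge1$ with the following property. Suppose that $h=h_{\phi,\psi}$ is unbounded, $s\ge s_0$ and $\lambda(\phi,\psi)>2s$. Then there are constants $A,M_0$ and a function $G_0$ in the Nevanlinna class such that $\abs{G_0}\le A\Re\Phi$ in $\D$ and
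\[
\abs{G_0}\ge\Re\Phi,\qquad\abs{\arg G_0}\le C_0/s\qquad\text{on }\{h\ge M_0\}.
\]
\end{thm}

The hypothesis controls only truncated exponential moments of $u=\log\Re\Phi$, and only where $h$ is large. To reach a situation where Lemma \ref{lem:HS} applies, we wind $u$ around a circle of large radius $L$ and cut it off where $h$ is small. The bounded part given by that lemma has a bound independent of $L$, which allows us to unwind it.

\begin{proof}
Let $u$ and $D$ be as in Lemma \ref{lem:boundary}. When a point $a\in\D$ is under consideration, $y$ denotes the function $u-u(a)$ on $\T$.

\smallskip
\emph{Step 1: choice of constants.} By Lemma \ref{lem:exponent} there is $A_0$ such that $p(R)\le A_0e^{-2sR}$ for all $R>0$. Let $A_1$ be the constant that Lemma \ref{lem:HS} assigns to $(A_0+3)^2$. Choose first $R$ and then $L\ge1$ so that
\begin{equation}\label{eq:RL}
(R+D)\,p(R)<\frac1s,\qquad\frac{R^3}{L^2}+\frac{2A_1D}L\le\frac1s.
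\end{equation}
We have $E_a\one_{\abs y>r}\le p(a,r)$ for $r>0$. The reverse Fatou lemma therefore gives
\[
\limsup_{h(a)\to\infty}E_ae^{s\min\{\abs y,2L\}}\le1+\int_0^{2L}se^{sr}p(r)\,dr\le1+A_0.
\]
Using also Lemma \ref{lem:boundary}(d), choose $N\ge\max\{2R+1,\ sLD,\ e^{3sL}D\}$ so large that
\begin{equation}\label{eq:N}
E_ae^{s\min\{\abs y,2L\}}\le A_0+2,\qquad E_a\big(\abs y\,\one_{\abs y>R}\big)\le\frac1s\qquad\text{if }h(a)\ge N.
\end{equation}
In $\D$ and on $\T$ define $\theta_N=\min\{1,(h/N-1)_+\}$. It vanishes where $h\le N$ and equals $1$ where $h\ge2N$. By Lemma \ref{lem:boundary}(b),
\begin{equation}\label{eq:theta}
E_a\abs{\theta_N-\theta_N(a)}\le D/N,\qquad a\in\D.
\end{equation}
The same holds with $2N$ in place of $N$.

\smallskip
\emph{Step 2: a bounded correction of $u$.} Put $F=L\theta_Ne^{iu/L}$, in $\D$ and on $\T$. For every $a\in\D$ we have on $\T$
\[
\abs{F-F(a)}\le L\abs{\theta_N-\theta_N(a)}+\theta_N(a)\min\{\abs y,2L\}.
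\]
Since $e^{sLx}\le1+e^{sL}x$ for $0\le x\le1$, it follows from \eqref{eq:N} and \eqref{eq:theta} that
\[
E_ae^{s\abs{F-F(a)}}\le E_ae^{s\theta_N(a)\min\{\abs y,2L\}}+e^{3sL}D/N\le A_0+3,\qquad a\in\D.
\]
Thus Lemma \ref{lem:HS} applies to $e^{s\Re F}$ and to $e^{s\Im F}$. It gives a decomposition on $\T$,
\[
F=F_1+F_2,\qquad\norm{F_1}_\infty\le2A_1,\qquad\norm{F_2}_*\le2\pi/s.
\]
Define the real function
\[
v=u-\Im\big(e^{-iu/L}F_1\big)\in L^1(\T),\qquad\text{so that }\abs{v-u}\le2A_1.
\]

Let $h(a)\ge2N$ and $\omega=e^{-iu(a)/L}$. Then $\Im(\omega F)=L\theta_N\sin(y/L)$, and therefore
\[
v-u(a)-\Im(\omega F_2)=\big(y-L\theta_N\sin(y/L)\big)+\Im\big((\omega-e^{-iu/L})F_1\big).
\]
The modulus of the right side is at most
\[
L(1-\theta_N)+\frac{R^3}{L^2}+2\abs y\,\one_{\abs y>R}+\frac{2A_1\abs y}L.
\]
Since $\theta_N(a)=1$, the estimates \eqref{eq:RL}--\eqref{eq:theta} and Lemma \ref{lem:boundary}(c) show that $E_a$ of this expression is at most $4/s$. With $c_a=u(a)+\Im(\omega E_aF_2)$ we conclude that
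\begin{equation}\label{eq:v}
E_a\abs{v-c_a}\le\frac{4+2\pi}s\qquad\text{if }h(a)\ge2N.
\end{equation}

\smallskip
\emph{Step 3: an analytic correction of the argument.} Put $U=e^{-i\tilde v}$, in $\D$ and on $\T$. By \eqref{eq:v} and \ref{B:Kol}, $E_a\abs{U-U(a)}^{1/2}\lesssim s^{-1/2}$ whenever $\theta_{2N}(a)\ne0$. Combined with \eqref{eq:theta}, this yields
\begin{equation}\label{eq:U}
E_a\abs{\theta_{2N}U-\theta_{2N}(a)U(a)}^{1/2}\lesssim s^{-1/2}\qquad\text{for every }a\in\D.
\end{equation}
Hence $\norm{\theta_{2N}U}_*\lesssim1/s$ by \ref{B:JN}, and \ref{B:Fef} gives $k\in H^\infty$ with $\norm{k-\theta_{2N}U}_{L^\infty(\T)}\lesssim1/s$. If $h(a)\ge M_0:=4N$, then subharmonicity and \eqref{eq:U} give
\[
\abs{k(a)-U(a)}^{1/2}\le E_a\abs{k-U(a)}^{1/2}\lesssim s^{-1/2}.
\]
All the implied constants in this step are absolute. So for suitable absolute $s_0$ and $C_0$ we have $\abs k\le2$ in $\D$, while $\abs k\ge\frac12$ and $\abs{\arg(k/U)}\le C_0/s$ on $\{h\ge M_0\}$. Define the analytic function
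\[
G_0(a)=2e^{2A_1+D}\,k(a)\exp\big(E_av+i\tilde v(a)\big)=2e^{2A_1+D}\,\frac{k(a)}{U(a)}\,e^{E_av}.
\]
By Lemma \ref{lem:boundary}, $E_av\le u(a)+2A_1$ for all $a$, and $E_av\ge u(a)-D-2A_1$ when $h(a)\ge1$. Thus $G_0$ has the required properties, with $A=4e^{4A_1+D}$.
\end{proof}

\subsection{Construction of the paths}

From now on $s_0$ is also taken so large that $(C_0+2)/s_0\le\pi/3$.

\begin{prop}\label{prop:step}
Let $\phi\in\SM\cap X$, $\psi\in\SM$, $s\ge s_0$, $\lambda(\phi,\psi)>2s$ and $M>0$. Then there is $\xi\in\SM\cap X$ with $\sup_\D d(\phi,\xi)<\infty$ such that, for an absolute constant $C$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho(\phi(a),\xi(a))\le1/s$ if $h(a)\le M$,
\item $\alpha(\xi,a)\le\alpha(\phi,a)+C/s$ for all $a\in\D$,
\item $\alpha(\xi,a)\le C/s$ whenever $h(a)$ is sufficiently large.
\end{enumerate}
\end{prop}

\begin{proof}
If $h$ is bounded, take $\xi=\phi$. Otherwise put $\epsilon=1/s$ and take $G_0,A,M_0$ from Theorem \ref{thm:localHS}. Choose $R$ with $p(R)<\epsilon^2$, and then $M_1>\max\{M,M_0+2R\}$ so that
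\begin{equation}\label{eq:M1}
p(a,R)\le\epsilon^2\qquad\text{if }h(a)\ge M_1.
\end{equation}
By Lemma \ref{lem:boundary}(a) there is $M_2>M_1$ such that
\begin{equation}\label{eq:M2}
\PP_a\Big(\sup_{t<\tau}h(B_t)>M_2\Big)\le\epsilon^2\qquad\text{if }h(a)\le M_1.
\end{equation}
Put $K=e^R/\epsilon$.

\smallskip
\emph{Definition of $\xi$, and proof of \textup{(i)}.} By Lemma \ref{lem:boundary}(b) and \ref{B:JN}, the boundary function $h$ is in $\BMO$, and $E_ah-h(a)$ is bounded. So \ref{B:Fef} gives an analytic function $H$ such that $H-h$ is bounded in $\D$. After adding a large constant to $H$, we have $\Re H>0$ and $\abs{\arg H}\le\epsilon$. For a sufficiently large constant $Q$, the function $\mu_1=H/(H+Q)$ satisfies
\[
\abs{\mu_1}\le1,\qquad\abs{\arg\mu_1}\le\epsilon,\qquad\abs{\mu_1}\le\frac\epsilon{4AK}\ \text{ on }\{h\le M_2\},
\]
and $\mu_1(a)\to1$ as $h(a)\to\infty$. Let $f\in L^\infty$ be the boundary function of $K\mu_1G_0/\Re\Phi$. If $X=\VMOA$, let $\mu_2$ be the multiplier that Lemma \ref{lem:multiplier} assigns to $\phi$, $f$ and $\epsilon$. If $X=\BMOA$, let $\mu_2=1$. Define
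\[
G=K\mu_1\mu_2G_0,\qquad\Xi=\Phi+G.
\]
Then $\abs G\le2AK\Re\Phi$ in $\D$, and
\begin{equation}\label{eq:G}
\abs G\le\frac\epsilon2\Re\Phi\ \text{ on }\{h\le M_2\},\qquad G\ne0,\ \ \abs{\arg G}\le(C_0+2)\epsilon\le\frac\pi3\ \text{ on }\{h\ge M_0\}.
\end{equation}
These two sets cover $\D$, so $\Re\Xi\ge\frac12\Re\Phi$. Hence $\xi=(\Xi-1)/(\Xi+1)\in\SM$, and $d(\phi,\xi)$ is bounded by \eqref{eq:sinh}. By \eqref{eq:euclid}, $\rho(\phi,\xi)\le\epsilon/2$ on $\{h\le M_2\}$, which proves (i).

\smallskip
\emph{Proof of \textup{(ii)}.} Suppose first that $h(a)\le M_1$. Outside the event in \eqref{eq:M2}, the triangle inequality for $\rho$ gives
\[
\rho(\xi(B_\tau),\xi(a))\le\rho(\phi(B_\tau),\phi(a))+\epsilon.
\]
Taking norms in $L^2(\PP_a)$, we get $\alpha(\xi,a)\le\alpha(\phi,a)+2\epsilon$.

Now let $h(a)\ge M_1$. By \eqref{eq:stay}, the path stays in $\{h>M_0\}$ up to the time $T=T_R\wedge\tau$, and the principal branch of $\log G$ is analytic on this set. The real and imaginary parts of
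\[
Y_t=\log G(B_{t\wedge T})-\log G(a)
\]
are local martingales with the same quadratic variation, and $\abs{\Im Y_t}\lesssim\epsilon$ by \eqref{eq:G}. So $Y_t$ has a limit $Y$ with $\EE_a\abs Y^2\lesssim\epsilon^2$. On the event $\{T_R=\infty\}$ we have $G(B_\tau)=G(a)e^Y$. Since $\abs{G(a)}\le2\Re G(a)$, on this event \eqref{eq:sum} and \eqref{eq:euclid} give
\[
\rho(\xi(B_\tau),\xi(a))\le\rho(\phi(B_\tau),\phi(a))+\min\{1,2\abs{e^Y-1}\}.
\]
The last term is $\lesssim\abs Y$, and the complementary event has probability at most $\epsilon^2$ by \eqref{eq:M1}. This proves (ii).

\smallskip
\emph{Proof of \textup{(iii)}.} Let $h(a)\ge M_1$ be so large that $\abs{\mu_1(a)}\ge\frac12$. By (ii) we may assume that $\alpha(\phi,a)\ge\epsilon$. Then $\abs{\mu_2(a)}\ge\frac12$, and so
\[
\Re\Xi(a)\ge\Re G(a)\ge\tfrac12\abs{G(a)}\ge\tfrac K8\Re\Phi(a).
\]
On $\{T_R=\infty\}$ we have $\abs{\Phi(B_\tau)-\Phi(a)}\le e^R\Re\Phi(a)$ by \eqref{eq:euclid}, and hence
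\[
\rho(\xi(B_\tau),\xi(a))\le\min\Big\{1,\frac{\abs{\Xi(B_\tau)-\Xi(a)}}{\Re\Xi(a)}\Big\}\le8\epsilon+\min\{1,2\abs{e^Y-1}\}.
\]
Taking $L^2$ norms as before gives $\alpha(\xi,a)\lesssim\epsilon$.

\smallskip
\emph{Membership in $X$.} Let $X=\VMOA$ and $\abs{a_n}\to1$. It suffices to show that $\gamma(\xi,a_n)\to0$ along a subsequence, so assume that $\phi(a_n)\to c$. If $\abs c=1$, then $\abs{\xi(a_n)}\to1$ because $d(\phi,\xi)$ is bounded, and $\gamma(\xi,a_n)^2\le1-\abs{\xi(a_n)}^2\to0$. If $\abs c<1$, then $\phi\circ\sigma_{a_n}\to c$ in measure on $\T$. By Lemma \ref{lem:multiplier}(ii), a subsequence of $(\mu_2f)\circ\sigma_{a_n}$ also converges in measure to a constant. Since $\Xi=\Phi+\mu_2f\Re\Phi$ on $\T$, the same is true of the uniformly bounded functions $\xi\circ\sigma_{a_n}$. Hence $\gamma(\xi,a_n)\to0$ along this subsequence.
\end{proof}

\begin{thm}[Sufficiency]\label{thm:path}
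If $\phi,\psi\in\SM\cap X$ and $\lambda(\phi,\psi)=\infty$, then $C_\phi$ and $C_\psi$ are joined by a norm continuous path in $\CO(X)$.
\end{thm}

\begin{proof}
Throughout, $h=h_{\phi,\psi}$. If $\xi$ is at bounded hyperbolic distance from $\phi$, then $h_{\xi,\psi}-h$ is bounded, and $\lambda(\xi,\psi)=\infty$ by Proposition \ref{prop:ultra}. We can therefore start from $\xi^{(0)}=\phi$ and $M_0=h(0)+1$, and apply Proposition \ref{prop:step} successively to the pairs $(\xi^{(k-1)},\psi)$ with $s=2^ks_0$. We obtain maps $\xi^{(k)}\in\SM\cap X$, each at bounded distance from $\phi$, and numbers $M_k\ge M_{k-1}+1$, such that for $k\ge1$
\begin{align*}
\rho(\xi^{(k)},\xi^{(k-1)})&\le2^{-k}&&\text{on }\{h\le M_{k-1}\},\\
\alpha(\xi^{(k)},\cdot)&\le\alpha(\xi^{(k-1)},\cdot)+C2^{-k}&&\text{on }\D,\\
\alpha(\xi^{(k)},\cdot)&\le C2^{-k}&&\text{on }\{h>M_k\}.
\end{align*}
By the first estimate, $\xi^{(k)}$ converges in the metric $d$, uniformly on every set $\{h\le M\}$. The limit $\xi^{(\infty)}$ belongs to $\SM$, and $d(\phi,\xi^{(\infty)})$ is bounded on each of these sets.

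Define $\xi^{(t)}$ for all $t\ge0$ by linear interpolation between consecutive integers. By Lemma \ref{lem:segment}, $t\mapsto C_{\xi^{(t)}}$ is continuous on $[0,\infty)$. For $1\le k\le t\le\infty$, the three estimates give
\begin{equation}\label{eq:tail}
d(\xi^{(t)},\xi^{(k)})\lesssim2^{-k}\ \text{ on }\{h\le M_k\},\qquad\alpha(\xi^{(t)},\cdot)\lesssim2^{-k}\ \text{ on }\{h>M_k\}.
\end{equation}
Here we use \eqref{eq:convex} for noninteger $t$. For $t=\infty$ we use the lower semicontinuity of the $H^2$ norm under locally uniform convergence. By \eqref{eq:tail} and Lemma \ref{lem:upper}, $\norm{C_{\xi^{(t)}}-C_{\xi^{(\infty)}}}\lesssim2^{-k}$ on $\BMOA$ for $t\ge k$. Applying these operators to the function $z$, we see that $\xi^{(k)}\to\xi^{(\infty)}$ in $\BMOA$, so $\xi^{(\infty)}\in X$. Thus $[0,\infty]\ni t\mapsto C_{\xi^{(t)}}$ is a path in $\CO(X)$ from $C_\phi$ to $C_{\xi^{(\infty)}}$.

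In the same way, $C_\psi$ is joined to an operator $C_{\chi^{(\infty)}}$. The distance $d(\xi^{(\infty)},\chi^{(\infty)})$ is bounded on every set $\{h\le M\}$, so it can tend to infinity only when $h(a)\to\infty$. In that case $\alpha(\xi^{(\infty)},a)+\alpha(\chi^{(\infty)},a)\to0$ by \eqref{eq:tail}. By Lemma \ref{lem:segment}, the segment from $\xi^{(\infty)}$ to $\chi^{(\infty)}$ completes the path.
\end{proof}

\section{Examples}\label{sec:Examples}

Let $Z(z)=(1+z)/(1-z)$. The symbols in this section are continuous on $\overline\D$, so the conclusions hold on both $\BMOA$ and $\VMOA$.

\subsection{A noncompact operator in the component of the compact ones}

Let $\phi$ correspond to
\[
\Phi=2+\frac{2i}\pi\log Z,
\]
which maps $\D$ conformally onto the strip $\{1<\Re W<3\}$. Since $\Re\Phi$ is bounded above and below, Corollary \ref{cor:compact}(b) shows that $C_\phi$ lies in the component of the compact operators. For real $a$,
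\[
\alpha(\phi,a)\ge\abs{\phi_a'(0)}=\frac{(1-a^2)\abs{\Phi'(a)}}{2\Re\Phi(a)}=\frac1\pi,
\]
and $\abs{\phi(a)}\to1$ as $a\to1$. So $C_\phi$ is not compact. Thus $C_\phi$ and $C_0$ lie in one component, although their difference is not compact and their symbols are not at bounded hyperbolic distance.

\subsection{Lens maps}

For $0\le\beta<1$, let $\phi^{(\beta)}$ correspond to $Z^\beta$. In particular, $\phi^{(0)}=0$. We claim that
\[
\kappa(\phi^{(\beta)},\phi^{(\beta')})=\beta,\qquad0\le\beta'<\beta<1.
\]
For $W\in\HH$, the hyperbolic distance from $W^\beta$ to $\abs W^\beta$ is bounded in terms of $\beta$. Hence $d(W^\beta,W_0^\beta)$ differs from $\beta\,\big|\log\abs{W/W_0}\big|$ by a bounded amount, and $h(a)\to\infty$ as $a\to1$. For $r\ge1$, Brownian motion in $\HH$ started at $W_0$ reaches the set $\big|\log\abs{W/W_0}\big|=r$ with probability $\lesssim e^{-r}$, and with probability $\asymp e^{-r}$ if $W_0>0$. Therefore $p(R)\asymp_{\beta}e^{-R/\beta}$, and the claim follows from Lemma \ref{lem:exponent}.

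The lens maps thus lie in pairwise different components. On the other hand, for $\beta\le\frac12$ we have $\rho(W^\beta,W_0^\beta)\lesssim\beta\abs{\log W-\log W_0}$ by \eqref{eq:euclid}. So $\alpha(\phi^{(\beta)},a)\lesssim\beta\norm{\log Z}_*\lesssim\beta$, and Lemma \ref{lem:upper} gives $C_{\phi^{(\beta)}}\to C_0$ as $\beta\to0$. Hence the component of the compact operators is not open, and $\CO(X)$ is not locally connected.

\section{Proof of main results}\label{sec:Proofs}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The ultrametric inequality is Proposition \ref{prop:ultra}. Together with Proposition \ref{prop:lower}, it shows that every chain from $C_\phi$ to $C_\psi$ satisfies
\[
\kappa(\phi,\psi)\le12\max_j\norm{T_j-T_{j-1}}_u.
\]
It remains to prove the upper estimate for the operator norm. If $\lambda(\phi,\psi)\le2s_0$, then $\kappa(\phi,\psi)\asymp1$. In this case a fine partition of the segment from $\phi$ to $\psi$ gives a suitable chain, by Lemma \ref{lem:segment}.

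Otherwise let $s_0\le s<\lambda(\phi,\psi)/2$. Apply Proposition \ref{prop:step} to $(\phi,\psi)$ and to $(\psi,\phi)$. We get $\xi,\chi\in\SM\cap X$, at bounded distance from $\phi$ and $\psi$ respectively, such that $\alpha(\xi,a)+\alpha(\chi,a)\lesssim1/s$ when $h_{\xi,\chi}(a)$ is large. By Lemma \ref{lem:segment}, fine partitions of the segments from $\phi$ to $\xi$, from $\xi$ to $\chi$, and from $\chi$ to $\psi$ give a chain with steps $\lesssim1/s$. Let $s\to\lambda(\phi,\psi)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications $\eqref{m:path}\Rightarrow\eqref{m:norm}\Rightarrow\eqref{m:ess}\Rightarrow\eqref{m:unc}$ hold because $\norm\cdot_u\le\norm\cdot_e\le\norm\cdot$. Two points of a connected pseudometric space are joined by chains with arbitrarily small steps. So \eqref{m:unc} and Theorem \ref{thm:gap} give $\kappa(\phi,\psi)=0$, which is \eqref{m:fun}. Finally, $\eqref{m:fun}\Rightarrow\eqref{m:path}$ is Theorem \ref{thm:path}.
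\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:difference}]
The first statement follows from Proposition \ref{prop:lower} and Theorem \ref{thm:path}. For the second, let $\ell=(1-t)\phi+t\psi$. By \eqref{eq:convex}, $h_{\phi,\ell}\le h_{\phi,\psi}$ and $p_{\phi,\ell}(a,R)\le p_{\phi,\psi}(a,R)$. Hence $\lambda(\phi,\ell)\ge\lambda(\phi,\psi)$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isolated}]
The description of the extreme points is classical, see \cite[Theorem 7.9]{Duren}. If the integral diverges, then Lemma \ref{lem:boundary} shows that $\lambda(\phi,\psi)=0$ for every $\psi\ne\phi$. Proposition \ref{prop:lower} then gives $\norm{C_\phi-C_\psi}_u\ge\frac1{12}$.

If the integral converges, let $W$ be the outer function with $\abs W=1-\abs\phi$ on $\T$. Then $\abs W+\abs\phi\le1$ in $\D$. By \ref{B:Wolff} there is an outer function $q$ with $\abs q\le\frac12$ and $qW\in\VMOA$. The map $\psi=\phi+qW\ne\phi$ belongs to $\SM\cap X$ and satisfies $\rho(\phi,\psi)\le\frac12$. By Lemma \ref{lem:segment}, $C_\phi$ is not isolated.
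\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
By Corollary \ref{cor:difference}, all compact composition operators lie in the component of $C_0$. So (a) means that $\lambda(\phi,0)=\infty$.

(a)$\Rightarrow$(b). Given $s>0$, there are $R$ and $M$ such that $\PP_b(T_R^\phi<\infty)\le e^{-2sR}$ when $d(\phi(b),0)>M$. By Lemma \ref{lem:steps}, $\PP_a(T^\phi_{KR}<\infty)\le e^{-2s(KR-R-2M)}$ for all $a$ and $K$. Consequently
\[
\sup_{a\in\D}\EE_a\exp\Big(s\sup_{t<\tau}d(\phi(B_t),\phi(a))\Big)<\infty\qquad\text{for every }s>0.
\]
Let $w$ be the boundary function of $\Re\Phi$. The case $s=1$ and dominated convergence give $\Re\Phi(a)=E_aw$. For general $s$ we get $\sup_aE_aw^s\cdot E_aw^{-s}<\infty$. By Lemma \ref{lem:HS}, the distance in $\BMO$ from $\log w$ to $L^\infty$ is at most $\pi/s$.

(b)$\Rightarrow$(c). By \ref{B:JN}, $\sup_aE_a\exp(s\abs{\log w-E_a\log w})<\infty$ for every $s$. Hence the functions $w_a=(w\circ\sigma_a)/E_aw$ and $1/w_a$ are bounded in every $L^s$, uniformly in $a$. By the theorem of M.~Riesz, so are the functions
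\[
V_a:=w_a+i\tilde w_a=\frac{\Phi\circ\sigma_a-i\Im\Phi(a)}{\Re\Phi(a)}.
\]
Since $\abs{\phi_a}=\rho(V_a,1)$, we have $(1-\abs{\phi_a}^2)^{-1}=\abs{1+V_a}^2/(4w_a)$ on $\T$. Now (c) follows from H\"older's inequality.

(c)$\Rightarrow$(a). For $0\le x<1$ we have $x^n\lesssim_s n^{-s}(1-x)^{-s}$. Thus $\sup_a\norm{(\phi_a)^n}_{H^2}^2=O(n^{-s})$ for every $s$, and $\lambda(\phi,0)=\infty$.
\end{proof}

We end with two problems that the present method leaves open.

\begin{prob}
Describe the components of $\CO(\BMOA_v)$ for the unbounded admissible weights $v$ of \cite{Norrbo}, in particular for the logarithmic ones.
\end{prob}

On these spaces $\alpha(\phi,a)$ is multiplied by $v(a)/v(\phi(a))$. This suggests looking for a version of Theorem \ref{thm:localHS} in which $s$ depends on the point.

\begin{prob}
Describe the components of the set of composition operators on the Bloch space.
\end{prob}

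There the role of $\alpha(\phi,a)$ is played by $\abs{\phi_a'(0)}$. This quantity does not control the boundary values of $\phi$ as in \eqref{eq:Doob}, so the proof of Lemma \ref{lem:boundary} does not carry over.

\end{document}
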